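\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Cycles Avoiding Prescribed Vertices in Claw-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri, Plummer, Ye and Zha proved that in a 3-connected claw-free graph any five vertices lie on a cycle avoiding a prescribed sixth vertex. We strengthen this in two ways. First, we show that five can be replaced by six, apart from two explicitly described families that arise from the Petersen graph. It follows that, for every $t\ge 2$, any six vertices of a $(t+2)$-connected claw-free graph lie on a cycle avoiding any $t$ others.

Second, we show that for $t\ge 4$ no bound on the number of visited vertices is needed: a $(t+2)$-connected claw-free graph remains Hamiltonian after the deletion of any $t$ vertices. The same holds for $t=3$ if the minimum degree is at least six. The connectivity $t+2$ is best possible. This also extends a theorem of Lai and Shao, which covers line graphs with $t\ge5$.
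\end{abstract}

\section{Introduction}

A graph is \emph{claw-free} if it has no induced $K_{1,3}$. A graph $G$ has \emph{property $C(m,t)$} if, for all disjoint $S,Z\subseteq V(G)$ with $|S|=m$ and $|Z|=t$, some cycle of $G-Z$ contains $S$. The natural hypothesis is $(t+2)$-connectivity, since $G-Z$ has to be 2-connected already for $m=2$.

Gy\H{o}ri and Plummer \cite{GP} showed that 3-connected claw-free graphs are $C(9,0)$, and Chen \cite{Chen} went on to twelve vertices, with exceptions coming from the Petersen graph. Our starting point is the corresponding result with one avoided vertex.

\begin{thm}[Gy\H{o}ri, Plummer, Ye \& Zha, \cite{GPYZ}]\label{thm:GPYZ}
Every 3-connected claw-free graph is $C(5,1)$.
\end{thm}

The same paper gives examples that are not $C(6,1)$. It also introduces the largest $m=f(k,t)$ such that all $k$-connected graphs in a given family are $C(m,t)$, where $k\ge t+2$. Here the family is always that of claw-free graphs, and $f(k,t)=\infty$ means that there is no bound on $m$. Theorem~\ref{thm:GPYZ} gives $f(t+2,t)\ge5$ for all $t\geq 1$.

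More is known when the connectivity is large compared with $t$. Call $G$ \emph{$t$-Hamiltonian} if $G-Z$ is Hamiltonian whenever $|Z|\le t$. Matthews and Sumner \cite{MS} conjectured that 4-connected claw-free graphs are Hamiltonian. Kaiser and Vr\'ana \cite{KV} proved that 5-connected claw-free graphs of minimum degree at least six are Hamiltonian, and Kaiser, Ryj\'a\v{c}ek and Vr\'ana \cite{KRV} proved that they stay Hamilton-connected when one vertex is deleted. Hence a $(t+5)$-connected claw-free graph is $t$-Hamiltonian for $t\ge1$. For line graphs, following a question of Broersma and Veldman \cite{BV}, the optimal connectivity has been reached when $t$ is large enough.

\begin{thm}[Lai \& Shao, \cite{LS}]\label{thm:LS}
For $t\ge5$, a line graph is $t$-Hamiltonian if and only if it is $(t+2)$-connected.
\end{thm}

Lai and Shao conjectured that this holds for all $t\ge 2$.

Our first result contains Theorem~\ref{thm:GPYZ} and determines all failures of $C(6,1)$. Draw the Petersen graph $P$ as a \emph{rim} cycle $w_0w_1\cdots w_7w_0$ together with the edges $w_1w_5$ and $w_3w_7$, the paths $w_0uw_4$ and $w_2vw_6$, and the edge $uv$. Let $Q$ be obtained from $P$ by subdividing $w_1w_5$ with a vertex $p$, subdividing $w_3w_7$ with a vertex $q$, and adding $pq$. In both graphs, the six vertices $u,v,w_1,w_3,w_5,w_7$ are called \emph{marked}.

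A multigraph $H$ \emph{contracts to} a graph $R$ if $V(H)$ is partitioned into connected \emph{parts} $V_r$, $r\in V(R)$, so that exactly one edge joins $V_r$ to $V_{r'}$ when $rr'\in E(R)$, and none does for other distinct $r,r'$. We say that $(G,S,z)$ is of \emph{Petersen type} if $G$ is a spanning subgraph of the line graph $L(H)$ of a multigraph $H$ that contracts to a subdivision of $P$ or $Q$ in such a way that
\begin{itemize}
\item $uv$ is not subdivided, and $z$ is the edge joining $V_u$ to $V_v$;
\item for each marked vertex $r$, some edge in $S$ either lies inside $V_r$ or joins $V_r$ to the part of a subdividing vertex.
\end{itemize}
This forces $|S|\ge6$.

\begin{thm}\label{thm:six}
Let $G$ be a 3-connected claw-free graph, $z\in V(G)$, and $S\subseteq V(G)\setminus\{z\}$ with $|S|\le6$. Then $G$ has a cycle containing $S$ and avoiding $z$ if and only if $(G,S,z)$ is not of Petersen type.
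\end{thm}

\begin{cor}\label{cor:six}
For every $t\ge2$, every $(t+2)$-connected claw-free graph is $C(6,t)$.
\end{cor}

Our main result shows that for larger $t$ the cycle can be required to pass through all the vertices that are not avoided.

\begin{thm}\label{thm:main}
Let $k\ge5$, and let $G$ be a $k$-connected claw-free graph of minimum degree at least six. Then $G-Z$ is Hamiltonian for every $Z\subseteq V(G)$ with $|Z|\le k-2$.
\end{thm}

The degree condition is automatic for $k\ge6$, so we obtain the following.

\begin{cor}\label{cor:main}
For $t\ge4$, a claw-free graph is $t$-Hamiltonian if and only if it is $(t+2)$-connected. Moreover, $f(k,t)=\infty$ whenever $k\ge6$ and $0\le t\le k-2$.
\end{cor}

Thus the optimal number $k-2$ of vertices may be avoided under exactly the hypotheses of the Kaiser--Vr\'ana theorem. As far as we know, the case $t=4$ is new even for line graphs. We do not prove $t$-Hamiltonicity for $t=2$, or for $t=3$ without the degree condition; see Section~\ref{sec:remarks}.

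Section~\ref{sec:closure} shows that each avoided vertex can be represented by a pair of vertices in the preimage of a line graph. In Section~\ref{sec:six}, this reduces Theorem~\ref{thm:six} to a theorem of Ellingham, Holton and Little on cubic graphs. Sections~\ref{sec:lemmas} and~\ref{sec:main}, which are independent of Section~\ref{sec:six}, prove Theorem~\ref{thm:main}.

\section{Closure and the Avoided Vertices}\label{sec:closure}

Multigraphs have no loops, and two parallel edges form a cycle. For $X\subseteq V(H)$, let $\partial X$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial X|$. A closed trail may consist of one vertex; we identify closed trails with connected subgraphs in which all degrees are even. A closed trail \emph{dominates} a set of edges if it contains an end of each of them.

We use the correspondence of Harary and Nash-Williams \cite{HN} in the following form. If a cycle of $L(H)$ contains $S$, then a closed trail of $H$ dominates $S$. The converse holds if $H$ is simple and $|S|\ge3$.

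For a vertex $x$ of $G$, let $G^x$ be obtained by adding all missing edges between neighbors of $x$. If $G$ is claw-free, then so is $G^x$, for every $x$. Indeed, a claw of $G^x$ with center $y$ and leaves $a,b,c$ would contain a new edge, say $ya$. Then $b$ and $c$ are neither equal nor adjacent to $x$, and $y,x,b,c$ induce a claw in $G$.

\begin{thm}[\cite{R,CFLR}]\label{thm:closure}
Let $G$ be a claw-free graph.\\
(1) If the neighborhood of $x$ is connected, then every vertex set lying on a cycle of $G^x$ lies on a cycle of $G$.\\
(2) If every vertex with a connected neighborhood has a complete neighborhood, then $G$ is the line graph of a triangle-free simple graph.
\end{thm}

The next lemma takes completions in the whole graph while testing for cycles only in $G-Z$. A related closure, for one deleted vertex and Hamilton paths, is due to Ryj\'a\v{c}ek and Vr\'ana \cite{RV}.

\begin{lemma}\label{lem:pairs}
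Let $G$ be claw-free, let $G-Z$ be 2-connected, and suppose that $S\subseteq V(G)\setminus Z$ lies on no cycle of $G-Z$. Then there are a claw-free graph $G'$ containing $G$ as a spanning subgraph, and a connected triangle-free simple graph $H_0$ with $G'-Z=L(H_0)$, such that:\\
(1) no closed trail of $H_0$ dominates $S$;\\
(2) the graph $H_1$ obtained by deleting the leaves of $H_0$ is 2-edge-connected and has at least four vertices;\\
(3) for each $z\in Z$ there is a set $B_z$ of two vertices of $H_1$ that meets every edge of $H_0$ adjacent to $z$ in $G'$.
\end{lemma}

\begin{proof}
Choose a claw-free graph $G'\supseteq G$ on $V(G)$ with as many edges as possible such that $S$ lies on no cycle of $G_0=G'-Z$. For $x\notin Z$ we have $(G')^x-Z=G_0^x$. By maximality and Theorem~\ref{thm:closure}, $G_0=L(H_0)$ for a connected triangle-free simple graph $H_0$. As $G_0$ is 2-connected, $|S|\ge3$, and (1) follows.

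The graph $H_0$ is not a star, by (1). A bridge of $H_1$ would be a cutvertex of $G_0$. Since $H_1$ is simple and triangle-free, (2) follows.

\medskip\noindent{\bf Claim.} {\sl If $x$ has degree two in $G_0$, then its neighbors $a,b$ in $G_0$ are adjacent.}

\medskip\noindent{\em Proof of the Claim.} Otherwise, by maximality, $G_0^x=G_0+ab$ has a cycle $C$ containing $S$, and $C$ uses $ab$. If $x\notin V(C)$, replace $ab$ by $axb$. If $x\in V(C)$, then $C$ is the triangle $axb$, and any cycle of $G_0$ through $x$ contains $S$. Both cases contradict the choice of $G'$.

\medskip
Fix $z\in Z$, and let $E_z$ be the set of edges of $H_0$ adjacent to $z$ in $G'$. As $G'$ is claw-free, $E_z$ contains no three pairwise disjoint edges.

Suppose that $E_z$ contains an odd cycle. This is then a 5-cycle $v_1\cdots v_5v_1$, and $E_z$ has no other edge, because such an edge would create a triangle or three disjoint edges. If two consecutive vertices $v_i,v_{i+1}$ both had degree at least three in $H_0$, we could choose an edge outside the cycle at each of them. These two edges are disjoint, so together with $z$ they would be the leaves of a claw with center $v_iv_{i+1}$. Since five is odd, it follows that two consecutive vertices $v_i,v_{i+1}$ both have degree two. Now $x=v_iv_{i+1}$ contradicts the Claim.

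Hence $E_z$ forms a bipartite graph, and by K\"onig's theorem at most two vertices cover it. Replace any leaf in this cover by its neighbor, and add vertices of $H_1$ if necessary to obtain $B_z$.
\end{proof}

\section{Property $C(6,1)$ for Claw-free Graphs}\label{sec:six}

Let $K$ be a multigraph, $A\subseteq V(K)$ and $e\in E(K)$. Call $(K,A,e)$ \emph{exceptional} if $K$ contracts to $P$ or $Q$ so that $e$ joins $V_u$ to $V_v$ and the part of each marked vertex meets $A$. In this notation, the five- and six-vertex theorems for cubic graphs read as follows.

\begin{thm}[Ellingham, Holton \& Little, \cite{EHL}]\label{thm:EHL}
Let $K$ be a 3-connected cubic graph, $e\in E(K)$, and $A\subseteq V(K)$ with $|A|\le6$. Then $K-e$ has a cycle containing $A$, unless $|A|=6$ and $(K,A,e)$ is exceptional.
\end{thm}

\begin{lemma}\label{lem:PQ}
Let $R\in\{P,Q\}$.\\
(1) No cycle of $R-uv$ contains all marked vertices.\\
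(2) For each marked vertex $r$, some cycle of $R-uv$ contains the other five marked vertices and all neighbors of $r$.
\end{lemma}

\begin{proof}
(1) Such a cycle contains $w_0uw_4$ and $w_2vw_6$, so it uses exactly one rim edge at each $w_i$ with $i$ even. It uses at least one at each $w_i$ with $i$ odd. Its rim edges therefore form a perfect matching of the rim, and it contains $w_1w_5$ or $w_1pw_5$. For either of the two perfect matchings, the cycle closes up without visiting $w_3$.

(2) By rotational symmetry, assume that $r=u$ or $r=w_1$. For $r=u$, take $w_0w_1w_5w_4w_3w_2vw_6w_7w_0$, with $p$ inserted if $R=Q$. For $r=w_1$, take $w_0uw_4w_5w_6vw_2w_3w_7w_0$ in $P$, and $pw_5w_4uw_0w_7w_6vw_2w_3qp$ in $Q$.
\end{proof}

We pass from cubic graphs to multigraphs by splitting vertices, as Chen, Lai, Li, Li and Mao \cite{CLLLM} did for the twelve-vertex theorem.

\begin{lemma}\label{lem:multi}
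Let $K$ be a 3-edge-connected multigraph, $e\in E(K)$, and $A\subseteq V(K)$ with $|A|\le6$.\\
(1) If $|A|\le5$, then $K-e$ has a closed trail containing $A$.\\
(2) Suppose that $(K,A,e)$ is exceptional, that $a\in A$, and that an edge other than $e$ joins the part of $a$ to a vertex $b$ in another part. Then $K-e$ has a closed trail that contains $(A\setminus\{a\})\cup\{b\}$ and avoids the part of $a$.\\
(3) If $K-e$ has no closed trail containing $A$, then $(K,A,e)$ is exceptional.
\end{lemma}

\begin{proof}
We prove (1) and (3) by induction on $\sum_y(d(y)-3)$. If $K$ is cubic, then it either has two vertices, which is trivial, or is simple and 3-connected, and Theorem~\ref{thm:EHL} applies.

Otherwise let $d(y)\ge4$. By Fleischner's splitting lemma \cite{F}, two edges at $y$ can be moved to a new vertex $y'$ so that the result is connected and bridgeless. Adding the edge $g=yy'$ gives a 3-edge-connected multigraph $K'$ with $K'/g=K$, to which induction applies. A closed trail of $K'-e$ containing $A$ yields one in $K-e$. This proves (1).

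Statement (1) has the following consequence in any 3-edge-connected multigraph.
\begin{description}
\item[($*$)] {\sl If $d(X)=3$, then any two edges of $\partial X$ are joined by a trail inside $X$ that contains any four prescribed vertices of $X$.}
\end{description}
To see this, identify all vertices outside $X$, add the new vertex to the prescribed ones, and avoid the third edge of $\partial X$. Lifting the cycle of Lemma~\ref{lem:PQ}(2) through each part by ($*$) now proves (2); that cycle misses $r$ by Lemma~\ref{lem:PQ}(1).

For the inductive step of (3), we may assume that $(K',A,e)$ is exceptional. If $g$ lies inside a part, then $(K,A,e)$ is exceptional too. Otherwise $g$ corresponds to an edge of $P$ or $Q$ other than $uv$, and this edge either has a marked end or is $pq$.

Suppose that it has a marked end $r$. Let $a\in A\cap V_r$, and let $b$ be the end of $g$ outside $V_r$. The graph $K'[V_r]$ has no bridge, since $d(V_r)=3$ and $K'$ is 3-edge-connected. It therefore has a closed trail containing $a$ and the other end of $g$. After $g$ is contracted, this trail and the trail from (2) merge into a closed trail of $K-e$ containing $A$, a contradiction.

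If $g$ corresponds to $pq$, use ($*$) to lift the disjoint cycles $w_0uw_4w_5pw_1w_0$ and $w_2vw_6w_7qw_3w_2$ so that together they contain $A$ and both ends of $g$. Contracting $g$ gives the same contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:six}.}
Suppose that $(G,S,z)$ is of Petersen type and that a cycle of $G-z$ contains $S$. Then a closed trail of $H-z$ dominates $S$. Its image in the subdivision of $P$ or $Q$ avoids $uv$ and contains, for each marked $r$, either $r$ or a subdividing vertex adjacent to $r$. The image is thus not a single vertex, so it is a cycle, and it contains all marked vertices. This contradicts Lemma~\ref{lem:PQ}(1).

Conversely, suppose that $S$ lies on no cycle of $G-z$. Apply Lemma~\ref{lem:pairs} with $Z=\{z\}$. Let $H$ and $J$ be obtained from $H_0$ and $H_1$, respectively, by adding $z$ as an edge joining the two vertices of $B_z$. Then $G$ is a spanning subgraph of $L(H)$, so $L(H)$ is 3-connected.

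Hence every 2-edge-cut of $J$ has a side that is a single vertex of degree two in $H$. Since $J$ has at least four vertices, its vertices of degree two are pairwise nonadjacent and are not adjacent to leaves of $H$. They are not ends of $z$ either. Suppressing them gives a 3-edge-connected multigraph $K$ that contains the edge $z$, and every edge of $H$ has an end in $K$.

For each $s\in S$ choose an end $a_s$ of $s$ in $K$, and let $A=\{a_s:s\in S\}$. By Lemma~\ref{lem:pairs}(1), no closed trail of $K-z$ contains an end of every edge of $S$. So $(K,A,z)$ is exceptional by Lemma~\ref{lem:multi}(3). By Lemma~\ref{lem:multi}(2), no edge $s\in S$ joins $a_s$ to a vertex of $K$ in another part.

Now extend the partition to $H$. Put each leaf in the part of its neighbor. Put a suppressed vertex in the part of its two neighbors if they share a part, and in a part of its own otherwise. This shows that $(G,S,z)$ is of Petersen type. \qed

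\medskip\noindent{\bf Proof of Corollary~\ref{cor:six}.}
After deleting $t-2$ of the avoided vertices, we may assume that $G$ is 4-connected and $Z=\{z,z'\}$. If the required cycle does not exist, then $(G-z',S,z)$ is of Petersen type.

For $r\in\{u,w_1,w_3\}$, let $X_r=V_r$ if an edge of $S$ lies inside $V_r$. Otherwise let $X_r$ be the union of $V_r$ and the part of a subdividing vertex joined to it by an edge of $S$. The three sets $X_r$ are disjoint, and $d(X_r)=3$. So the sets $E(H[X_r])$ are nonempty vertex sets of $G$ with no edges between them, each having at most three neighbors in $G-z'$. By 4-connectivity, each contains a neighbor of $z'$. This gives a claw, a contradiction. \qed

\section{Technical Lemmas on Closed Trails}\label{sec:lemmas}

A multigraph $H$ is \emph{collapsible} if every set $T\subseteq V(H)$ of even size is the set of odd-degree vertices of some connected spanning subgraph. Let $F(H)$ be the least number of edges whose addition to $H$ produces two edge-disjoint spanning trees.

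\begin{thm}[Catlin \cite{Cat}; Catlin, Han \& Lai \cite{CHL}]\label{thm:CHL}
Let $H$ be a 2-edge-connected multigraph.\\
(1) If $F(H)\le1$, then $H$ is collapsible.\\
(2) If $F(H)\le2$, then $H$ is collapsible or contracts to some $K_{2,n}$, $n\ge2$, with every part inducing a collapsible subgraph.
\end{thm}

By the definition, if $H[X]$ is collapsible, then a closed trail of $H/X$ through the contracted vertex extends to a closed trail of $H$ containing $X$.

The following notions are those of Kaiser and Vr\'ana \cite{KV,KV2}. A \emph{3-hypergraph} $\cH$ has hyperedges of size two or three, possibly repeated. It is \emph{acyclic} if its incidence graph is a forest. A \emph{quasigraph} $\pi$ assigns to each hyperedge $h$ either a two-element subset $\pi(h)\subseteq h$ or the empty set. The nonempty sets $\pi(h)$ are the edges of a multigraph $\pi^*$ on $V(\cH)$.

We call $\pi$ \emph{connected on $Y$} if $\pi^*[Y]$ is connected. We call it \emph{anticonnected on $Y$} if every partition of $Y$ into at least two classes has a \emph{witness}: a hyperedge $h$ that meets at least two classes, while $\pi(h)$ is empty or is contained in one class. If both properties hold, $\pi$ is \emph{solid on $Y$}.

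For a partition $\cP$ of $V(\cH)$, the 3-hypergraph $\cH/\cP$ has the classes as its vertices. Each hyperedge $h$ that meets at least two classes gives one hyperedge of $\cH/\cP$, consisting of the classes it meets. This hyperedge is \emph{used} if $\pi(h)$ meets two classes, and \emph{unused} otherwise.

\begin{thm}[Skeletal Lemma, {\cite[Lemma 17]{KV}}]\label{thm:skeletal}
Every 3-hypergraph $\cH$ has a quasigraph $\pi$ and a vertex partition $\cP$ such that $\pi^*$ is a forest, $\pi$ is solid on each class of $\cP$, and the unused hyperedges of $\cH/\cP$ form an acyclic hypergraph.
\end{thm}

The next lemma is also essentially from \cite{KV}. We include a proof of the form that we need.

\begin{lemma}\label{lem:parity}
If $\pi$ is solid on $V(\cH)$, then $\cH$ has a quasigraph $\sigma$ such that $\sigma^*$ is connected and all its degrees are even.
\end{lemma}

\begin{proof}
Let $\cR_0$ be the partition into single vertices. As long as $\cR_{i-1}$ has at least two classes, choose a witness $h_i$ for it, and merge the classes met by $h_i$ to obtain $\cR_i$. The $h_i$ are distinct, and the process ends with a partition $\cR_\ell$ having one class.

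By downward induction we construct quasigraphs $\sigma_i$ such that $\sigma_i^*$ is connected, $\sigma_i$ agrees with $\pi$ on $h_1,\dots,h_i$, and every class of $\cR_i$ has even degree sum in $\sigma_i^*$. Start with $\sigma_\ell=\pi$.

Given $\sigma_i$, either every class of $\cR_{i-1}$ has even degree sum, and we put $\sigma_{i-1}=\sigma_i$, or exactly two classes have odd sum, and both meet $h_i$. In the latter case, if $\pi(h_i)=\emptyset$, assign to $h_i$ a pair meeting these two classes. Otherwise $h_i=\{a,b,c\}$, where $\pi(h_i)=ab$ lies in one of the two classes and $c$ lies in the other. Replacing $ab$ by $ac$ or by $bc$ corrects both parities, and at least one of these replacements preserves connectivity. Finally take $\sigma=\sigma_0$.
\end{proof}

\section{Property $C(m,t)$ for Highly Connected Claw-free Graphs}\label{sec:main}

We record the pairs $B_z$ of Lemma~\ref{lem:pairs} by weights on vertices. Let $H$ be a multigraph, and let $\mu$ assign a non-negative integer to each vertex. Put
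\[
\mu(X)=\sum_{y\in X}\mu(y),\qquad \rho(X)=d(X)+\mu(X).
\]
A vertex $y$ is \emph{light} if $\rho(y)\le3$, a \emph{terminal} if $\rho(y)\ge4$, and \emph{heavy} if $\rho(y)\ge5$.

\begin{thm}\label{thm:weighted}
Let $k\in\{5,6\}$, let $H$ be 2-edge-connected, and let $\mu(V(H))\le2k-4$. Suppose that\\
(A1) no light vertex is incident with parallel edges, and every neighbor of a light vertex is heavy;\\
(A2) $\rho(X)\ge k$ for every proper subset $X$ of $V(H)$ such that $H[X]$ contains a cycle.\\
Then $H$ has a closed trail that contains all heavy vertices and misses at most one terminal.
\end{thm}

The passage to a hypergraph and the basic count below follow \cite{KV}. For $k=6$ that count falls short, and the main new step is Claim~2, which allows us to contract the sets on which it is too weak.

\begin{proof}
Let $(H,\mu)$ be a counterexample with as few vertices as possible.

Suppose that a light vertex $w$ has degree two, with neighbors $a$ and $b$. Replace $awb$ by a new edge $ab$, and add $\mu(w)$ to $\mu(a)$. This preserves (A1), the terminals and the heavy vertices. It also preserves (A2): compare $X$ with $X\cup\{w\}$ if $a,b\in X$, and with $X$ itself otherwise. A closed trail of the smaller multigraph then gives the required trail in $H$. Hence every light vertex has weight zero and exactly three neighbors, all heavy.

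Let $U$ be the set of terminals. Let $\cH$ be the 3-hypergraph on $U$ whose hyperedges are the edges of $H[U]$ and the neighborhoods of the light vertices. For $Y\subseteq U$, let $\overline Y$ consist of $Y$ and all light vertices with at least two neighbors in $Y$. The edges of $\partial\overline Y$ correspond bijectively to the hyperedges that meet both $Y$ and $U\setminus Y$.

Call an edge of $\partial\overline Y$ \emph{special} if its end in $\overline Y$ is light. Equivalently, the corresponding hyperedge has two vertices in $Y$. Its third vertex is heavy, by (A1). Let $s(Y)$ be the number of special edges. A proper subset $Y$ of $U$ is \emph{critical} if $k=6$, $H[\overline Y]$ contains a cycle, $\rho(\overline Y)=6$ and $s(Y)\le5$.

We shall use the following construction twice. Let $Y\subseteq U$, and let $D$ be a set of light ends of special edges of $\partial\overline Y$. Let $\cH(Y,D)$ have vertex set $Y$ and a hyperedge $h\cap Y$ for each hyperedge $h$ of $\cH$ with $|h\cap Y|\ge2$, except those arising from vertices of $D$. Apply Theorem~\ref{thm:skeletal} to $\cH(Y,D)$ to obtain $\pi$ and $\cP=\{Y_1,\dots,Y_\ell\}$.

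The edges of $\pi^*$ between classes form a forest on $\cP$; let it have $\gamma$ components. Let the hypergraph on $\cP$ formed by the unused hyperedges have $\gamma'$ components. Let $m_3$ and $m_3'$ count the used and the unused hyperedges of size three in $\cH(Y,D)/\cP$. Finally, put
\[
\rho_i=\rho(\overline{Y_i}),\qquad \lambda=\sum_{i=1}^{\ell}\bigl(\rho_i-\deg Y_i\bigr),
\]
where $\deg$ is the degree in $\cH(Y,D)/\cP$.

\medskip\noindent{\bf Claim 1.} {\sl Let $Y$ be critical or equal to $U$, and let no proper subset of $Y$ be critical. Suppose that $\pi$ is not solid on $Y$ and that $\lambda\le2k-4$. Then every $Y_i$ is a single vertex, $\gamma+\gamma'\ge3$, and
\[
\lambda\ge2(\gamma+\gamma')+m_3'+\eta,
\]
where $\eta=1$ if $Y$ contains a heavy vertex and $\eta=0$ otherwise.}

\medskip\noindent{\em Proof of Claim 1.}
If $\gamma=1$, then $\pi$ is connected on $Y$. If $\gamma'=1$, then $\pi$ is anticonnected on $Y$: a partition that splits some $Y_i$ has a witness because $\pi$ is anticonnected on $Y_i$, and any other has a witness among the unused hyperedges. Thus $\gamma+\gamma'\ge3$, and in particular $\ell\ge2$.

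There are $\ell-\gamma$ used hyperedges. By acyclicity, the sum of $|h|-1$ over the unused hyperedges $h$ is $\ell-\gamma'$. Hence
\[
\sum_i\deg Y_i=2(\ell-\gamma)+m_3+2(\ell-\gamma')-m_3',
\]
and so
\begin{equation}\label{eq:count}
\lambda=2(\gamma+\gamma')+m_3'+\varepsilon,\qquad\text{where }\ \varepsilon=\sum_i(\rho_i-4)-m_3.
\end{equation}

If $Y_i$ is a single vertex, then $\overline{Y_i}=Y_i$ and $\rho_i\ge4$. If $|Y_i|\ge2$, then $H[\overline{Y_i}]$ contains a cycle. Indeed, $\pi^*[Y_i]$ is connected, and a witness for the partition of $Y_i$ into single vertices is a further hyperedge with two vertices in $Y_i$. In this case $\rho_i\ge k$ by (A2). In particular, $\rho_i\ge5$ whenever $Y_i$ contains a heavy vertex.

Let $I$ be the set of indices of the classes that lie in a hyperedge of size three of $\cH(Y,D)/\cP$. Each such class contains a heavy vertex. The used hyperedges of size three give a forest on these classes, so $m_3\le|I|-1$ if $I\neq\emptyset$. Therefore
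\begin{equation}\label{eq:eps}
\varepsilon\ge\sum_{i\in I}(\rho_i-5)+\sum_{i\notin I}(\rho_i-4)+\min\{|I|,1\},
\end{equation}
and all terms on the right are non-negative. It follows that $\varepsilon\ge0$, that $\varepsilon\ge1$ if some $\rho_i\ge5$, and that $\varepsilon\ge3$ if some $\rho_i\ge7$. In particular, $\varepsilon\ge\eta$.

It remains to exclude a class with $|Y_i|\ge2$. If $k=5$, such a class gives $\varepsilon\ge1$ and $\lambda\ge7$, a contradiction. If $k=6$, it suffices to show that $\varepsilon\ge3$, since then $\lambda\ge9$. So we may assume that $\rho_i=6$.

As $Y_i$ is not critical, $s(Y_i)=6$. Thus every hyperedge leaving $Y_i$ has two vertices in $Y_i$, and $i\notin I$. Since $s(Y)\le5$, at least one of these six hyperedges has its third vertex in $Y$. That vertex is heavy and lies in another class $Y_j$. In \eqref{eq:eps}, the class $Y_i$ contributes 2. A further 1 comes from $Y_j$ if $j\notin I$, and from the last term if $j\in I$. Hence $\varepsilon\ge3$, and Claim~1 is proved.

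\medskip\noindent{\bf Claim 2.} {\sl There is no critical set.}

\medskip\noindent{\em Proof of Claim 2.}
Suppose that $Y$ is an inclusion-minimal critical set, so $k=6$. Put $X=\overline Y$. Identify $X$ to a single vertex $x$ of weight $\mu(X)$, and delete the loops. Then $\rho(x)=6$, and each light vertex outside $X$ has at most one edge to $x$. So (A1) is preserved. So is (A2), because $H[X]$ contains a cycle.

By minimality, the new multigraph has a closed trail $C$ as in the theorem, and $C$ contains $x$. It suffices to find a closed trail of $H$ containing $Y$ and $V(C)\setminus\{x\}$.

Cut $C$ at each visit to $x$. This divides it into trails $C_1,\dots,C_n$, where $n\ge0$, each having its two end edges in $\partial X$. Choose one end edge of each $C_j$ as its \emph{anchor}, taking a non-special edge whenever possible. Let $D$ be the set of light ends of the special anchors. Then
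\[
|D|\le s(Y)/2,\qquad\text{and hence}\qquad |D|\le2.
\]

Apply the construction to $Y$ and $D$. To bound $\lambda$, compare the contributions of a hyperedge $h$ of $\cH$ to $\sum_i d(\overline{Y_i})$ and to $\sum_i\deg Y_i$. They are equal unless $h$ corresponds to an edge of $\partial X$. In that case the first exceeds the second by
\begin{itemize}
\item 1, if the edge is not special;
\item 1, if it is special and the two vertices of $h\cap Y$ lie in the same class;
\item 0, if it is special, these two vertices lie in different classes, and its light end is not in $D$;
\item 2, if it is special, these two vertices lie in different classes, and its light end is in $D$.
\end{itemize}
Consequently $\lambda\le\rho(X)+|D|\le8$. Moreover, if every class is a single vertex, then $\lambda\le\rho(X)-s(Y)+2|D|\le6$.

First suppose that $\pi$ is not solid on $Y$. By Claim~1, every class is a single vertex. So $\lambda\le6$, and Claim~1 gives $\gamma+\gamma'=3$ and $\eta=0$. Thus all vertices of $Y$ have $\rho=4$, and $X=Y$ by (A1). Now $H[X]$ is the union of two edge-disjoint spanning forests with three components in total. It is therefore connected, and $F(H[X])\le1$.

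Suppose that $H[X]$ has a bridge, with sides $X_1$ and $X_2$. Then $\rho(X_1)+\rho(X_2)=8$. At least one side contains a cycle, and such a side has $\rho\ge6$. A side $X_i$ that induces a tree has $\rho(X_i)=2|X_i|+2\ge4$. This is a contradiction. So $H[X]$ is collapsible by Theorem~\ref{thm:CHL}(1), and $C$ extends as required.

Now suppose that $\pi$ is solid on $Y$. Extend $\cH(Y,D)$ to a 3-hypergraph $\cH^+$ by adding a vertex $x_j$ for each $C_j$. This vertex lies in exactly two hyperedges, one for each end edge of $C_j$.
\begin{itemize}
\item A non-special end edge, with end $y\in Y$, gives a new hyperedge $\{x_j,y\}$.
\item A special end edge, whose light end $w$ has neighbors $a,b\in Y$, gives the hyperedge $\{x_j,a,b\}$. It is new if $w\in D$. Otherwise it replaces the hyperedge $\{a,b\}$ arising from $w$, and keeps its value under $\pi$.
\end{itemize}
The hyperedge of each anchor is new; assign to it a pair containing $x_j$. Assign the empty set to every other new hyperedge.

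The resulting quasigraph is connected on $V(\cH^+)$. It is also anticonnected. A partition that splits $Y$ still has its old witness. Any other partition with at least two classes separates some $x_j$ from $Y$, and then the hyperedge of the non-anchor end edge of $C_j$ is a witness.

By Lemma~\ref{lem:parity}, $\cH^+$ has a quasigraph $\sigma$ such that $\sigma^*$ is connected and has only even degrees. Each $x_j$ has degree exactly two in $\sigma^*$. Replace $x_j$ by the trail $C_j$, and route each edge of $\sigma^*$ through the light vertex of its hyperedge, if there is one. No light vertex of $X$ corresponds to two hyperedges of $\cH^+$. We thus obtain a closed trail of $H$ containing $Y$ and all the $C_j$. This proves Claim~2.

\medskip
Finally, apply the construction to $Y=U$ and $D=\emptyset$. Here $\deg Y_i=d(\overline{Y_i})$, so $\lambda=\mu(U)\le2k-4\le8$. If $\pi$ is solid on $U$, then Lemma~\ref{lem:parity} gives a closed trail containing all terminals. So Claim~1 applies, and every class is a single vertex. Since $m_3'>0$ implies $\eta=1$, Claim~1 also yields
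\[
\gamma+\gamma'+m_3'\le4.
\]

Define spanning forests $T_1$ and $T_2$ of $H$ as follows. Put the used edges of $H[U]$ in $T_1$ and the unused ones in $T_2$. Let $w$ be a light vertex with neighborhood $h=\{a,b,c\}$. If $\pi(h)=ab$, put $wa,wb$ in $T_1$ and $wc$ in $T_2$. If $\pi(h)=\emptyset$, put all three edges in $T_2$. Then $T_1$ has $\gamma+m_3'$ components and $T_2$ has $\gamma'$ components. Hence $F(H)\le2$.

As $H$ has no spanning closed trail, Theorem~\ref{thm:CHL}(2) shows that it contracts to $K_{2,n}$ with collapsible parts, where $n\ge3$ is odd. The total weight is at most eight, so one of the $n$ parts $X$ with $d(X)=2$ has $\mu(X)\le2$, that is, $\rho(X)\le4$. By (A2), $H[X]$ has no cycle. Being collapsible, it is a single vertex, and this vertex is not heavy.

A spanning closed trail of the remaining $K_{2,n-1}$ extends to a closed trail of $H$ through all other vertices. This contradicts the choice of $H$.
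\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
If $k>6$, first delete $\max\{|Z|-4,0\}$ vertices of $Z$ from $G$. The remaining graph is 6-connected, and at most four vertices are left to avoid. We may therefore assume that $k\in\{5,6\}$.

Suppose that $G-Z$ is not Hamiltonian, and apply Lemma~\ref{lem:pairs} with $S=V(G)\setminus Z$. The graph $G'$ is $k$-connected and has minimum degree at least six. To the list of pairs $B_z$, $z\in Z$, append $k-2-|Z|$ copies of the pair of ends of a fixed edge of $H_1$. Let $\mu(y)$ be the number of pairs in the list that contain $y$. Then $\mu(V(H_1))=2k-4$. Below, $\partial$, $d$ and $\rho$ refer to $H_1$.

\medskip\noindent{\bf Claim.} {\sl If a proper subset $X$ of $V(H_1)$ contains both ends of an edge of $H_1$, or a neighbor of a leaf of $H_0$, then $\rho(X)\ge k$.}

\medskip\noindent{\em Proof of the Claim.}
Let $E'$ consist of the edges of $H_1[X]$ and the pendant edges of $H_0$ at vertices of $X$. Let $Z'=\{z\in Z:B_z\cap X\ne\emptyset\}$. In $G'$, all neighbors of the nonempty set $E'$ lie in $E'\cup\partial X\cup Z'$.

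If $G'$ has a vertex outside this union, then $\partial X\cup Z'$ is a vertex cut, and $\rho(X)\ge d(X)+|Z'|\ge k$. Otherwise $Z'=Z$ and every edge of $H_1$ meets $X$. Then all $k-2$ pairs meet $X$, and $d(X)\ge2$ gives $\rho(X)\ge k$ again.

\medskip
The Claim gives (A2), and it shows that every neighbor of a leaf is heavy. Suppose that $ab\in E(H_1)$, where $a$ is light and $b$ is not heavy. Neither $a$ nor $b$ is adjacent to a leaf. So the degree of $ab$ in $G'$ is at most $\rho(a)+\rho(b)-2\le5$, which is impossible. As $H_1$ is simple, (A1) holds.

Let $C$ be the closed trail of $H_1$ given by Theorem~\ref{thm:weighted}. Every edge of $H_0$ either has a heavy end or joins two terminals. So $C$ dominates all edges of $H_0$, contrary to Lemma~\ref{lem:pairs}(1). \qed

\medskip
Corollary~\ref{cor:main} follows at once. The necessity of $(t+2)$-connectivity holds because Hamiltonian graphs are 2-connected.

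\section{Concluding Remarks}\label{sec:remarks}

Both kinds of exception in Theorem~\ref{thm:six} occur. Attach a pendant edge to each marked vertex of $P$ or $Q$, and take the line graph. It is 3-connected, and no cycle contains the six pendant edges while avoiding $uv$. The 30-vertex example of \cite{GPYZ} is also of Petersen type, with $H$ a subdivision of $P$.

For claw-free graphs, the value of $f(k,t)$ is now known for all $k\ge6$ and all admissible $t$. Together with the known values for $k\le 3$, this leaves only $k=4$ and $k=5$. There the nine-vertex theorem gives $f(k,t)\ge9$ for $t\le k-3$, and Corollary~\ref{cor:six} gives $f(4,2)\ge6$ and $f(5,3)\ge6$. We have no reason to think that these bounds are sharp.

The natural complete statement is that every $(t+2)$-connected claw-free graph is $t$-Hamiltonian for all $t\ge2$. We have not proved or disproved the two remaining cases. The case $t=2$ would imply the Matthews--Sumner conjecture. The case $t=3$ would imply that all 5-connected claw-free graphs are Hamiltonian, which is also open. For $t=3$, the only obstacle to our proof is an edge joining a light vertex to a vertex with $\rho=4$: such edges invalidate the bound on $\varepsilon$ in Claim~1.

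\end{document}
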